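\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Info}{\mathcal{I}}

\begin{document}
\title{Succinct External-Memory Multimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{multimap} associates a set of values with each key. Angelino, Goodrich, Mitzenmacher, and Thaler showed how to keep $N$ key-value pairs in $O(N/B)$ blocks so that updates and lookups cost $O(1)$ expected I/Os and the $n_k$ values of a key can be listed with $O(1+n_k/B)$ I/Os. We obtain these I/O bounds, in the worst case with overwhelming probability, using the information-theoretic minimum space plus $O(\log w)$ bits per pair, where $w$ is the word size. We also determine the cost of being cache-oblivious. With optimal listing and $O(\epsilon)$ wasted words per pair, for any $(\log w)/w\le\epsilon\le1/4$, an update costs $\Theta(1+\log\log(1/\epsilon)/B)$ I/Os. The upper bound comes from a way of packing resizable arrays without gaps while keeping each array in a constant number of small regions. The lower bound holds in the cell-probe model and allows randomization and amortization.
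\end{abstract}

\section{Introduction}

A \emph{multimap} stores a changing set $C$ of key-value pairs, or \emph{items}, in which a key may occur many times. We write $n_k$ for the number of items with key $k$. As formulated by Angelino {\it et al.}~\cite{agmt}, this abstract data type (ADT) has six operations:
\begin{itemize}
\item insert$(k,v)$: add the item $(k,v)$.
\item isMember$(k,v)$: report whether $(k,v)\in C$.
\item remove$(k,v)$: delete $(k,v)$, or report that it is absent.
\item findAll$(k)$: list the items with key $k$, in any order.
\item removeAll$(k)$: delete every item with key $k$.
\item count$(k)$: report $n_k$.
\end{itemize}
Their main theorem implements the ADT for $N$ items in $O(N/B)$ blocks of size $B$. In this paper we determine what it costs to remove the constant factor from this space bound.

\subsection{Motivation}

Inverted indexes and adjacency lists are multimaps, and they are often the largest structures in the systems that use them. Constant factors in space therefore matter. In the experiments of~\cite{agmt}, the items themselves account for between 33 and 39 percent of the memory in use.

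The unused space has a purpose. An efficient findAll needs the values of a key to stay together, and gaps let one key grow without disturbing its neighbors. The conflict is sharpest for a \emph{cache-oblivious} structure~\cite{flpr}, which must work for all block sizes at once. Taking $B\approx n_k$ shows that such a structure must keep each key within $O(1)$ regions of $O(n_k)$ words. We ask how quickly this arrangement can be maintained when memory is nearly full.

\subsection{Previous Related Work}

The structure of Angelino {\it et al.}~\cite{agmt} uses $O(1+n_k/B)$ I/Os for findAll and $O(1)$ I/Os for the other operations, in expectation for insertions. Goodrich, Hirschberg, Mitzenmacher, and Thaler~\cite{ghmt} give a cache-oblivious multimap in which all these bounds hold in the worst case, except with negligible probability. It also loses a constant factor in space. These are the closest earlier results that we know. Verbin and Zhang~\cite{vz} show that constant query cost rules out $o(1)$ update cost, and Yingchareonthawornchai and Zuzic~\cite{yz} show that a linear-space dictionary with $O(1)$ word probes per operation must be randomized.

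For ordinary dictionaries, space close to the information-theoretic minimum is well understood~\cite{rr,ans,bfkkl,llyz}. These structures do not group items by key. Munro, Nekrich, and Vitter~\cite{mnv} give compressed dynamic binary relations with superconstant update time. Kuszmaul and Kuszmaul~\cite{kk} store a dynamic undirected graph within a factor $1+\epsilon$ of optimal space, with $O(1/\epsilon)$ amortized time per update and $O(1/\epsilon)$ time per reported neighbor. Both support queries from either side of a pair, which we do not, and both are designed for internal memory.

Our problem is also related to memory allocation. Resizable arrays can be stored with little waste if they may be cut into many pieces~\cite{rr,tz}. For objects that must remain contiguous at load $1-\epsilon$, Jin~\cite{jin}, improving on~\cite{fksw}, obtains expected reallocation overhead polylogarithmic in $1/\epsilon$ and proves an $\Omega(\log(1/\epsilon))$ lower bound. Conway, Koml\'os, and Kuszmaul~\cite{ckk} give a cache-oblivious hash table for variable-length objects that retrieves an object of length $x$ with $1+O(x/(\epsilon B))$ amortized expected I/Os.

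We use several known techniques: Patricia-trie nodes~\cite{afk,fg}, linear hashing~\cite{litwin}, omitting the bits implied by a hash location~\cite{rr,ans}, pools of equal-sized records~\cite{munro}, a small buffer in front of a nearly full structure~\cite{ans,ckk}, and randomly shifted rebuilding thresholds~\cite{fksw,jin}. Trees with doubly exponential degrees also underlie the $\Theta(\log\log(1/\epsilon))$ bound of Bender, Kuszmaul, and Zhou~\cite{bkz} for open addressing. Our lower bound assigns probes to time scales in the manner of P\u{a}tra\c{s}cu and Demaine~\cite{pd}, a method that Li {\it et al.}~\cite{llyz} adapted to succinct dictionaries.

\subsection{Our Results}

We work in the two-level I/O model~\cite{av}. A word has $w$ bits, where $\log N\le w\le N^{1/20}$ and logarithms are binary. Keys have $\kappa\le w$ bits and values have $\nu\le w$ bits. A block holds $B\le N/w^5$ words, and a cache of $O(1)$ blocks suffices. An operation pays for every block it touches; crediting it with the $O(1)$ blocks already cached would change its cost by only $O(1)$.

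As in~\cite{agmt}, computation in the cache is free and hash functions are fully random. We also use fully random permutations. The sequence of operations is fixed in advance. A guarantee holds \emph{with overwhelming probability} if it fails during the first $t$ operations with probability at most $t\cdot2^{-\Omega(w^2)}\le t\cdot N^{-\Omega(\log N)}$.

For a multimap $C$ with $K$ distinct keys, let
\[
\Info(C)=\log\binom{2^\kappa}{K}+\sum_k\log\binom{2^\nu}{n_k}\ \le\ \log\binom{2^{\kappa+\nu}}{|C|}.
\]
This many bits are needed to specify $C$ even when its sequence of nonzero counts is known. Our structures are given capacities $N$ and $S$, and they can hold any $C$ with $|C|\le N$ and $\Info(C)\le S$. Table~\ref{tbl} lists their performance.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Method} & \cite{agmt} & \cite{ghmt} & \textbf{Theorem~\ref{thm:main}(a)} & \textbf{Theorem~\ref{thm:main}(b)}\\ \hline
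insert & $O(1)$ expected & $O(1)$ & $O(1)$ & $O(1+L/B)$\\ \hline
remove, removeAll & $O(1)$ & $O(1)$ & $O(1)$ & $O(1+L/B)$\\ \hline
isMember & $O(1)$ & $O(1)$ & $O(1)$ & $O(1)$\\ \hline
count & $O(1)$ & not listed & $O(1)$ & $O(1)$\\ \hline
findAll & $O(1+n_k/B)$ & $O(1+n_k/B)$ & $O(1+n_k/B)$ & $O(1+n_k/B)$\\ \hline
space in bits & $O(Nw)$ & $O(Nw)$ & $S+O(N\log w)$ & $S+O(\epsilon Nw)$\\ \hline
cache-oblivious & no & yes & no & yes\\ \hline
\end{tabular}
\caption{\label{tbl}I/O and space bounds, where $(\log w)/w\le\epsilon\le1/4$ and $L=\Theta(\log\log(1/\epsilon))$. Our bounds are worst-case and hold with overwhelming probability.}
\end{table}

In the units of~\cite{agmt}, where an item fills one word, we may take $S=N\log(e2^w/N)$. The $O(N/B)$ blocks of their theorem then become at most $(1+o(1))N/B$ blocks, and fewer than $N/B$ blocks when $w=N^{o(1)}$, with no asymptotic loss in any operation.

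The update bound in the last column is optimal throughout the stated range of $\epsilon$ (Theorem~\ref{thm:lower}). Thus constant update cost and optimal listing are compatible with $o(N)$ wasted words when $B$ is known, and are not compatible with it in a cache-oblivious structure. The lower bound makes no assumption about how items are encoded.

We use the following Chernoff bound. A sum of independent variables in $[0,z]$ whose mean is at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/(3z)}$. The same holds for sampling without replacement~\cite{hoeffding}. We assume throughout that $N$ is sufficiently large.

\section{External-Memory Indexes for Small Sets}
\label{sec:small}

We begin with a version of the string B-tree~\cite{afk,fg} that uses short pointers. An \emph{access} reads or writes $O(w)$ consecutive bits.

\begin{lemma}\label{lem:small}
Suppose that $n$ distinct bit strings of a common length $O(w)$ occupy slots numbered up to $w^{O(1)}$, and that a slot can be read with $O(1)$ accesses. There is a deterministic index, occupying $O(n\log w)$ consecutive bits, that finds the slot of a given element and supports insertions and deletions, each with $O(1)$ accesses. An update changes its length by $O(w)$ bits.
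\end{lemma}
\begin{proof}
Use a B-tree whose nonroot nodes have between $f=\lceil\sqrt w\rceil$ and $3f$ entries. Its height is $O(1)$. A leaf entry is the slot number of an element. An internal entry is a child pointer together with the slot number of the least element below that child. Each node also records the longest common prefix length of every two consecutive entries. An entry takes $O(\log w)$ bits, so a node is read with one access.

The prefix lengths determine the Patricia trie of the node's elements. Descending this trie according to the bits of a query $x$ leads to an element sharing a longest prefix with $x$. Reading that element reveals the rank of $x$ and its prefix lengths with its two neighbors. So a node can be searched, or given a new entry, with $O(1)$ accesses. Deleting an entry or splitting a node requires reading no elements, and joining two nodes requires reading two.

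Keep the nodes in consecutive records. When a record is discarded, move the last record into its place, finding the latter's parent by a search for its least element. If the tree is a single node, store only the entries in use.
\end{proof}

Hashing $n$ elements into $\lceil n/w^2\rceil$ bins of $2w^2$ slots, and indexing each bin in this way, gives a dictionary of $O(n+w^2)$ words with $O(1)$ words of data per element. With overwhelming probability no bin overflows, and every operation takes $O(1)$ accesses. We call this a \emph{plain dictionary}.

\section{An External-Memory String Store}
\label{sec:store}

\subsection{Overview}

Our secondary structure maintains bit strings whose names are integers of magnitude $O(N)$. The strings are initially empty, and their total length is always at most a given bound $S=O(Nw)$. It supports the following operations:
\begin{itemize}
\item read, write, and length: access $O(w)$ consecutive bits of a string, or report its length.
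\item resize: lengthen or shorten a string at its end by at most $w$ bits. New bits are arbitrary.
\item truncate: shorten a string by any amount.
\item scan: stream a given prefix of a string through the cache, possibly out of order.
\end{itemize}

Changing $w$ and $\epsilon$ by constant factors affects only constants in our bounds. We may therefore assume that names and addresses fit in a word, that $\nu$ divides $w$, and that $\epsilon\le2^{-8}$ is a power of two. Let
\[
D_j=2^{2^j+1},\qquad h=\min\{j:D_j\ge1/\epsilon\},\qquad E=\lceil\epsilon N\rceil .
\]
Let $L$, $r$, and $Z$ be the least powers of two that are at least $h$, $w$, and $N/w^5$, respectively. Thus $L=\Theta(\log\log(1/\epsilon))$.

A \emph{step} consists of $O(1)$ accesses or of copying $O(L)$ consecutive words, so it costs $O(1+L/B)$ I/Os. A \emph{sheet} is a run of $r$ words of a string whose word offset is a multiple of $r$ and is at least $4r/\epsilon$. We require a scan to deliver each word and each sheet in one piece.

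We first solve the underlying packing problem. We then build a \emph{basic store}, which handles strings of at most $Z$ words, lacks truncate, and is fast over any $E$ consecutive resizes. Finally, we remove these limitations.

\subsection{Packing Arrays Around Hubs}
\label{sec:hubs}

Let $s$ be a power of two with $8\le s\le1/\epsilon$. Consider a list of arrays, each having between $8s$ and $256s$ equal-sized \emph{pages}. A \emph{push} or \emph{pop} adds or deletes the last page of an array. A \emph{rebuild} replaces one array by an uninitialized array of any permitted size, appends such an array to the list, or deletes the last array. We wish to place the pages in contiguous \emph{chunks}, of few distinct sizes, so that every chunk is full and every array meets $O(1)$ chunks.

The idea is for each array to fill a few large chunks and send its remaining pages to a shared chunk, called a \emph{hub}. The hub is kept full with pages lent to it by arrays. The lent pages that do not fit go into smaller chunks. They leave a smaller remainder, which can be sent to a more widely shared hub.

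\paragraph{The Forest.}
Regard the list positions $1,2,\dots$ as the leaves, at level $0$, of a forest of height $h$ in which a node at level $j+1$ has $D_j$ children. A node is \emph{active} if some leaf below it holds an array, and only active nodes are stored. Put
\[
g_j=\max\{1,s/D_j\}.
\]
Then $g_0=s/4$, $g_h=1$, and $g_{j+1}$ divides $g_j$.

A node $u$ at level $j\ge1$ has $D_0\cdots D_{j-1}=2^jD_j/4$ leaves. Exactly $D_j/4$ of them are at positions that are odd multiples of $2^{j-1}$. The first $s/(4g_j)\le D_j/4$ of these are the \emph{donors} of $u$. No leaf is a donor of two nodes. Each donor of $u$ lends it the pages numbered $s+1,\dots,s+32g_j$, which are at most $4s$ pages. A donor that holds no array lends dummy pages. The $8s$ pages lent to $u$, in order, form its \emph{stock}. The stock of a leaf consists of the pages it has not lent, of which there are at least $4s$.

\paragraph{The Layout.}
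For a node $u$ at level $j$, let $x_u$ be the total size of the stocks of the leaves in its subtree. We maintain an integer $p_u$ such that
\begin{equation}\label{eq:port}
0\le p_u<3g_j,\qquad p_u\equiv x_u\pmod{g_j},\qquad p_u=0\text{ if }g_j=1 .
\end{equation}
Exactly $p_u$ pages of the stock of $u$ will be in the hub of its parent. Note that $p_u=0$ at a root.

A leaf places its first $x_u-p_u$ stock pages, in order, in chunks of $g_0$ pages, and sends the rest to its parent's hub.

An internal node $u$ has a hub of $4s$ pages. Let $T_u$ be the sum of $p_v$ over its active children. Either $g_{j-1}=1$ and $T_u=0$, or $T_u<3g_{j-1}D_{j-1}=3s$. In both cases $T_u\equiv x_u\pmod{g_j}$. We divide the stock of $u$ into three intervals:
\begin{enumerate}
\item The first $4s+T_u-p_u$ pages are placed, in order, in chunks of $g_j$ pages. By~\eqref{eq:port}, their number is a nonnegative multiple of $g_j$.
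\item The next $p_u$ pages go to the parent's hub.
\item The last $4s-T_u$ pages go to the hub of $u$, which is then exactly full.
\end{enumerate}
Within a hub, pages may occupy arbitrary slots.

\paragraph{Updates.}
Each node with $g_j>1$ has an independent uniform offset $\rho_u\in\{0,\dots,g_j-1\}$, obtained by hashing its identity. We keep $\rho_u<p_u<\rho_u+2g_j$. A push or pop below $u$ adds $1$ or $-1$ to $p_u$. If $p_u$ then equals $\rho_u$ or $\rho_u+2g_j$, we \emph{reset} it to $\rho_u+g_j$. After a rebuild below $u$, we give $p_u$ the value in $(\rho_u,\rho_u+g_j]$ that satisfies~\eqref{eq:port}.

We relocate only those pages whose chunk changes. Pages entering a hub take the slots of those leaving it.

\begin{lemma}\label{lem:hubs}
For any fixed sequence of updates, the layout has the following properties.
\begin{enumerate}
\item Every chunk is full and has at most $4s$ pages. There are $O(h)$ chunk sizes and at most $8hs$ dummy pages.
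\item Each array meets $O(1)$ chunks, at most three of which are hubs. Its first $s$ pages lie in order in four chunks.
\item A rebuild creates, discards, or relocates $O(hs)$ pages. For a push or pop, this number is $O(h)$, plus $O(g_j)$ for each reset at level $j$. All these pages belong to the stocks of one leaf-to-root path.
\item A push or pop below a level-$j$ node $u$ resets it with probability at most $1/g_j$. Two resets of $u$ are at least $g_j$ such operations apart, unless a rebuild below $u$ intervenes.
\end{enumerate}
\end{lemma}
\begin{proof}
At most one active node per level has a leaf without an array, which gives the bound on dummy pages.

A leaf's stock lies in at most $256s/g_0=O(1)$ chunks and one hub, and $x_u-p_u\ge s$. The pages it lends are $32g_j$ consecutive pages of one stock, so they lie in $O(1)$ chunks and two hubs.

An update changes $p_u$ and $T_u$ only along one path, and every stock has $O(s)$ pages. In a push or pop, $p_u$ changes by at most $1$, or by at most $g_j$ if it is reset. The boundaries between the three intervals at $u$ move by at most the change in $p_u$ plus the change in $p_v$, where $v$ is the child on the path. Summing along the path gives the third claim.

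Finally, a reset requires $x_u\equiv\rho_u\pmod{g_j}$, and $x_u$ does not depend on the offsets. After a reset, $p_u$ is at distance $g_j$ from both ends of its range.
\end{proof}

\subsection{Full Description}
\label{sec:basic}

\paragraph{Classes and Pages.}
Each name $a$ has an independent uniform offset $\rho_a\in\{0,\dots,Z-1\}$, again obtained by hashing. Let $n$ be the number of complete words in string $a$, so that a resize changes $n$ by at most $1$. Let $2^{i_0}=256L$. For $i_0\le i\le\log Z$, the $i$th \emph{mark} of $a$ is $2^i+(\rho_a\bmod2^i)$. Marks $i$ and $i+1$ are at least $2^i$ apart. The \emph{class} of $a$ is the index of the last mark that $n$ has visited, and is initially $i_0$.

A string of class $i_0$ has $O(L)$ words and is stored in a single chunk, called its \emph{tail}. A string of class $i>i_0$ satisfies $2^{i-1}<n<2^{i+2}$. For this class we use pages of $P$ words and the parameter $s$, where
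\[
P=\max\{L,\epsilon2^i\},\qquad s=2^i/(32P)\in[8,1/\epsilon].
\]
Let $y$ be the most recent value of $n$ that was congruent to $\rho_a$ modulo $P$. When the class changes, we initialize $y$ to the largest such integer not exceeding $n$. Thus $|n-y|<P$. There are two cases:
\begin{enumerate}
\item If $P=L$, the string has $\lfloor y/P\rfloor-1$ pages. Its remaining $O(Lw)$ bits form a tail, stored at its exact length.
\item If $P>L$, the string has $\lfloor y/P\rfloor+2$ pages. These hold all of it and waste $O(\epsilon n)$ words.
\end{enumerate}
In either case the number of pages is between $8s$ and $256s$. A change of $y$ within a class is a \emph{page change}, and it causes one push or pop.

\paragraph{Zones.}
Every $w^7$ consecutive names form a \emph{local zone}. It holds their tails and, for each class $i>i_0$ with $2^i\le w^3$, a list of its strings of that class, laid out as in Section~\ref{sec:hubs}. One \emph{global zone} holds such a list for each larger class. A \emph{field} is $O(\log w)$ bits in a local zone and $O(1)$ words in the global zone, enough for any address or counter within the zone.

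Each active node has a record of $O(s)$ fields, stored as a chunk. The record holds the node's counters, the identifier of its parent, the addresses of its chunks and hub, and a table giving the chunk and slot of each stock page. A leaf also records its position, its string, the preceding leaf, and the node to which it lends. Each hub slot has a label identifying the page in it.

For each name we reserve $O(1)$ local fields for its class, length, $y$, leaf, and tail address. For a string in the global zone, the $O(1)$ words describing its length, $y$, and leaf are kept in its tail instead. Each zone also has a fixed table, with a free list, that maps node identifiers to the addresses of their records. It has $O(w^7)$ entries in a local zone and $O(N/w^3)$ in the global zone. The address of each chunk is kept in exactly one field, and the chunk begins with a reference to that field. A chunk can therefore be moved with $O(1)$ pointer updates.

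\paragraph{Pools and Frames.}
A zone uses $O(w^2)$ chunk sizes. The chunks of one size form a \emph{pool}, and are stored back to back in a stack of \emph{frames}, with no chunk crossing a frame boundary. A frame is $w$ times as large as the zone's largest possible chunk. So local frames have $O(w^4)$ words and global frames have $O(wZ)$ words. A new chunk is appended to its pool, and a deleted chunk is replaced by the pool's last chunk. A pool acquires a frame when it needs one, and returns a frame when it has two empty ones.

Global frames come from a free list. Local frames are themselves chunks of the global zone. A local zone holds $O(w^{10})$ words, so a fixed table of $O(w^6)$ words suffices for the addresses of its frames.

\paragraph{The Resize Operation.}
A resize rewrites the tail and then performs any page change or class change that is due. For a class change, we append an array to the new list, copy the string to it and to a new tail, and redirect the name. We then rebuild the vacated leaf of the old list to the size of that list's last array, copy the last array there, and delete the last leaf. Class $i_0$ has no list, so the corresponding actions are omitted for it.

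We will need to interrupt a resize between steps. For this reason, data is always copied first and its pointer is switched afterwards, in one step. Until the switch, reads use the source and writes go to both source and destination. Only one copy is in progress at a time.

To update a list, we first move each page that must be relocated to a scratch array for its node, at the position given by its index in the stock. We then create and delete chunks, and finally move these pages to their destinations. Each move updates the page table and the hub labels. By Lemma~\ref{lem:hubs}, $O(hZ)$ words of scratch space, shared by all zones, suffice.

\paragraph{The Read, Write, and Scan Operations.}
At any point between steps, a bit is located by following $O(1)$ pointers. Now consider scanning a prefix of $x$ words. A tail is contiguous, so we need only consider pages.

If $x\le sP$, the prefix lies in order in four chunks, and we read it directly. Otherwise $x=\Omega(2^i)$. We run through the string's entries in its at most two page tables and read each wanted page that is not in a hub. This makes $O(1)$ forward passes over regions of $O(2^i)$ words, including any scratch arrays. We then pass over its at most three hubs and select the remaining pages by their labels. The cost is $O(1+x/B)$ I/Os in both cases.

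If the string reaches the start of a sheet, then $P\ge\epsilon2^i>\epsilon n/4\ge r$. Hence no sheet crosses a page boundary.

\paragraph{Space.}
Besides the strings themselves, we use the following space.
\begin{enumerate}
\item Rounding up to whole pages takes $O(\epsilon N)$ words.
\item Records, labels, and references take $O(1)$ fields per page and per name. Global pages have at least $w^2$ words, so this is $O(N\log w)$ bits.
\item The unusable ends of frames take an $O(1/w)$ fraction of all frames, which is $O(N)$ bits.
\item In each local zone, the dummy pages, the frame table, and the $O(1)$ unfilled frames per pool take $O(w^6)$ words. This is $O(N)$ bits overall.
\item The same overheads in the global zone, the scratch space, and one duplicated string take $O(w^3Z)=O(N/w^2)$ words.
\end{enumerate}
The total is $O(\epsilon Nw)$ bits, whatever the offsets are.

\subsection{I/O Complexity of a Batch}

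The gaps between thresholds make the amortized cost small. The random offsets prevent many thresholds from being reached at nearly the same time.

\begin{lemma}\label{lem:batch}
Fix a sequence of resizes and a batch of at most $E$ consecutive ones. The basic store executes the batch in $O(E)$ steps, except with probability $2^{-\Omega(w^4)}$.
\end{lemma}
\begin{proof}
We postpone the cost of returning frames. Rewriting a tail takes $O(1)$ steps, and relocating a page takes $O(P/L)$ steps. Refilling the place of a deleted chunk costs at most a constant times as much as relocating its contents. Since $h\le L$, Lemma~\ref{lem:hubs} shows that a class change takes $O(2^i)$ steps, a page change takes $O(P)$ steps apart from resets, and a reset takes $O(g_jP/L)$ steps.

Give a class change weight $2^i$ and a page change weight $P$. Two class changes of a string are $\Omega(2^i)$ resizes of that string apart. Two page changes are at least $P$ resizes apart unless a class change intervenes, and in that case we charge the later one to the class change. So all changes in the batch have total weight $O(E)$, apart from the first class change and the first page change of each string.

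Let $X_a=O(Z)$ be the weight of these two changes for string $a$. It depends only on $\rho_a$. A resize that produces a new word count $n$ causes a class change only if $n$ is a mark, which has probability $O(1/n)$. It causes a page change only if $n\equiv\rho_a\pmod P$ for one of the $O(1)$ page sizes possible at that length. Hence $\sum_a\Ex X_a=O(E)$. By the Chernoff bound, the total weight is $O(E)$ except with probability $e^{-\Omega(E/Z)}=2^{-\Omega(w^4)}$.

Fix string offsets for which this holds. The updates to every list are now fixed. At each of the $h+1$ nodes on its path, let a push or pop pay $O(P/L)$ and let a rebuild pay $O(sP/L)$. These payments total $O(E)$. By the last part of Lemma~\ref{lem:hubs}, they cover every reset in the batch except the first at each node, and they also bound the expected cost of those first resets. The first resets of different nodes are independent and cost $O(Z)$ each, so the Chernoff bound applies again.

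Returning a global frame takes $O(1)$ steps. Returning a local frame moves one other local frame. Between two returns by the same pool, a frame's worth of its chunks has been deleted, and we charge the move to those deletions. The first returns of all $O(w^2\cdot N/w^7)$ local pools take $O(N/w)=O(E)$ steps.
\end{proof}

\subsection{Deamortizing String Operations}

\paragraph{Resizing.}
Divide time into epochs of $E$ resizes, and let $\ell_e$ be the length of a given string when epoch $e$ begins. If the string is resized during epoch $e$, it receives a contiguous \emph{spill array} for its bits from position $\ell_e$ onward. During this epoch, the bit at position $z\ge0$ is held in the current spill array if $z\ge\ell_e$, in the previous epoch's spill array if $\ell_{e-1}\le z<\ell_e$, and in the basic store otherwise.

Spill arrays grow by doubling. Once an array is half full, it is copied to its successor at a rate of two words per word of further growth, with writes applied to both. The arrays of an epoch are allocated one after another and are not individually freed. Together with a plain dictionary recording their addresses and the string lengths, they take $O(E)$ words. We rotate among three such areas, clearing the idle one gradually.

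During epoch $e$, a background process visits the strings that were resized in epoch $e-1$, in order of their first resize. It changes each length in the basic store monotonically from $\ell_{e-1}$ to $\ell_e$, and then copies in the previous spill array. Writes to positions already copied are applied to both copies. This requires at most $E$ resizes, which do not depend on the offsets. By Lemma~\ref{lem:batch}, a sufficiently large constant number of background steps per resize completes the work within the epoch, with overwhelming probability. The total length in the basic store is at most $S+O(Ew)$.

A scan now reads a prefix from the basic store and from at most two spill arrays. The $O(1)$ words and sheets that cross the boundaries between these parts are read separately, each in $O(1)$ contiguous pieces.

\paragraph{Long Strings.}
We cut a string into segments of $Z/2$ words. Each segment after the first is stored under a spare name, preceded by $4r/\epsilon$ blank words so that its sheets are still sheets. The blank words are added one by one as the preceding segment receives its last $4r/\epsilon$ words, and are removed in the same way. Thus a resize affects at most two segments. A plain dictionary of $O(N/Z)$ entries records the spare names and total lengths. Since $B=O(Z)$, scanning $x$ words still takes $O(1+x/B)$ I/Os.

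\paragraph{Truncating.}
We allow the stored string to consist of the true string followed by garbage, whose length is a multiple of $2w$ bits. A flag for each name says whether garbage is present. If it is, the last two words hold its length and a link in a stack of all strings with garbage. To truncate, we declare the unwanted bits to be garbage and remove fewer than $2w$ bits to restore divisibility.

To resize, we resize the stored string and rewrite its last two words if it has garbage. We then remove $2w$ bits of garbage from the string on top of the stack, if there is one. The total stored length can therefore increase only when there is no garbage, so it is always at most $S+O(w)$. A scan asks only for a prefix of the true string, so garbage does not affect its cost.

\paragraph{Known Block Size.}
If $B\ge L$, a step already costs $O(1)$ I/Os. If $B<L$ and $B$ is known, redefine $L$ as the least power of two that is at least $B$. Omit the internal nodes of the forest, and let each leaf store every one of its pages as a separate chunk. A push or pop then moves $O(1)$ pages and a rebuild moves $O(s)$, so Lemma~\ref{lem:batch} and the space analysis remain valid. A scan reads the pages in order, which is efficient because each has at least $B$ words.

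We have proved the following.

\begin{theorem}\label{thm:store}
The string store can be implemented cache-obliviously in $S+O(\epsilon Nw)$ bits. With overwhelming probability, read, write, and length take $O(1)$ I/Os, a scan of $x$ words takes $O(1+x/B)$ I/Os, and resize and truncate take $O(1+\log\log(1/\epsilon)/B)$ I/Os. If $B$ is known, the last bound can be reduced to $O(1)$.
\end{theorem}

\section{Combining Hashing and the String Store}
\label{sec:combine}

We now represent each key by $O(1)$ strings. The randomness in this section is independent of that in the store, so we may regard the requests made to the store as fixed in advance. We may assume $S\le2Nw$, since $\Info(C)$ never exceeds this.

\paragraph{Keys.}
Apply a random permutation to the keys, and use the first $d=\min\{\kappa,\lfloor\log(N/w^2)\rfloor\}$ bits to select a bin of $4w^2$ slots. A bin receives at most $2w^2$ keys in expectation, so with overwhelming probability none overflows. Each slot owns $O(1)$ string names. One of its strings holds the remaining $\kappa-d$ bits of its key, and another holds $n_k$ and the key's other counters. Each bin has a list of free slots and a fixed area for an index as in Lemma~\ref{lem:small}. Since $\log\binom{2^\kappa}{K}\ge K(\kappa-\log K)$, all of this takes $\log\binom{2^\kappa}{K}+O(N\log w)$ bits.

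\paragraph{Values.}
Apply a random permutation to the values, and distribute the values of key $k$ among \emph{buckets} by linear hashing. If the binary expansion of $j$ is $1\sigma$, bucket $j$ is responsible for the permuted values that begin with $\sigma$. It stores only their last $\nu-|\sigma|$ bits, in a list indexed as in Lemma~\ref{lem:small}. A deleted entry is replaced by the last entry of the list.

A key uses buckets $b,\dots,2b-1$, where initially $b=1$. Let $R=2w^3$. When $n_k$ reaches $(b+1)R$, we split bucket $b$ into buckets $2b$ and $2b+1$ and then increment $b$. When $b\ge2$ and $n_k$ falls to $(b-1)R$, we merge buckets $2b-2$ and $2b-1$ into bucket $b-1$ and then decrement $b$.

A split or merge is spread over the next $R/2$ updates of this key. It creates the new buckets and then transfers the values one at a time. During the transfer, insertions go to the new buckets and lookups try both old and new. At its end $|n_k-bR|\le R/2$. Hence two such actions never overlap, $|n_k-bR|\le3R/2$ always, and $n_k\ge R/2$ whenever a bucket other than bucket $1$ exists.

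Every bucket in use has $2^{|\sigma|}\ge b/2$, so it is responsible for at most $5R$ values in expectation. With overwhelming probability it never has more than $10R$. A split or merge therefore needs $O(R)$ store operations, or $O(1)$ per update. The same inequality shows that each stored suffix has at most
\begin{equation}\label{eq:suffix}
\nu-\log n_k+O(\log w)
\end{equation}
bits.

\paragraph{Storing the Buckets.}
The list and index of bucket $1$ are two separate strings. The lists of all other buckets of the key share the sheets of one string. A sheet has an $O(1)$-word header giving its bucket, its position in that bucket's list, and its number of entries. Free sheets are marked as such and doubly linked. Another string has a record of $O(R\log w)$ bits for each bucket number up to the largest in use. This record holds the bucket's index and a table of its $O(R/r)$ sheets. The first split begins by creating these two strings, within its $O(R)$ operations, and a merge into bucket $1$ ends by truncating them to length zero.

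We maintain the supply of sheets as follows. Let $\Psi$ be $n_k/R$ plus the sum, over these buckets, of the number of entries divided by the number that fit in a sheet. There are at most $b+2$ buckets, so at most $\Psi+4$ sheets are in use. An update changes $\Psi$ by $O(1/r)$. If the string has fewer than $\Psi+7$ sheets, we append a free one. If it has more than $\Psi+11$, we copy the last sheet to a free one, if it is in use, and truncate it away. Either action takes $O(r)$ store operations. We perform a large enough constant number per update that $\Psi$ changes by less than $1/2$ before the action ends. During a copy, writes go to both sheets and findAll skips the destination. The number of sheets thus stays between $\Psi+6$ and $\Psi+12$, and a free sheet is always available.

Headers and the unused ends of full sheets cost $O(1)$ bits per value. The other unused space in the string, including its first $4r/\epsilon$ words, is $O(w^3+n_k)=O(n_k)$ bits. By~\eqref{eq:suffix}, the values of $k$ and their indexes occupy
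\[
n_k(\nu-\log n_k)+O(n_k\log w)\le\log\binom{2^\nu}{n_k}+O(n_k\log w)
\]
bits. So a store of capacity $S+O(N\log w)$ suffices.

\paragraph{The Operations.}
Each operation first looks up $k$ in its bin.
\begin{itemize}
\item insert$(k,v)$ and remove$(k,v)$ update one bucket and the count, and advance the key's gradual actions. They claim or release a slot if the key appears or disappears.
\item isMember$(k,v)$ searches at most two buckets.
\item findAll$(k)$ scans the list of bucket $1$ and the string of sheets, which have $O(n_k)$ words in total. Each word of the former holds whole values, because $\nu$ divides $w$. Each sheet can be decoded from its header, so the order of the scan is irrelevant.
\item removeAll$(k)$ deletes $k$ from its bin's index, truncates its $O(1)$ strings to length zero, and releases its slot.
\item count$(k)$ reads the stored count.
\end{itemize}
Each operation makes $O(1)$ calls to the store and $O(1)$ other accesses, and only updates call resize or truncate. Theorem~\ref{thm:store} now gives our main result, where for part (a) we take $\epsilon=(\log w)/w$.

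\begin{theorem}\label{thm:main}
Let $\log N\le w\le N^{1/20}$ and $B\le N/w^5$. A multimap $C$ with $|C|\le N$ and $\Info(C)\le S$ can be maintained so that isMember and count take $O(1)$ I/Os and findAll takes $O(1+n_k/B)$ I/Os, with either of the following guarantees.
\begin{enumerate}
\item[(a)] If $B$ is known, the space is $S+O(N\log w)$ bits and every update takes $O(1)$ I/Os.
\item[(b)] For any $(\log w)/w\le\epsilon\le1/4$, the structure is cache-oblivious, the space is $S+O(\epsilon Nw)$ bits, and every update takes $O(1+\log\log(1/\epsilon)/B)$ I/Os.
\end{enumerate}
All bounds are worst-case and hold with overwhelming probability.
\end{theorem}

\section{A Matching Lower Bound}
\label{sec:lower}

In this section we use the cell-probe model. All state is kept in an array of $w$-bit cells, computation and random bits are free, and an update is charged for the distinct cells that it reads or writes.

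\begin{theorem}\label{thm:lower}
There is a constant $\epsilon_0>0$ such that the following holds for $c\ge1$ and $w^{-1/2}\le\epsilon\le\epsilon_0$. Suppose a randomized multimap stores up to $N$ items, with keys in $\{1,\dots,N\}$ and $w$-bit values, in $(1+\epsilon)N$ cells. Suppose that for each power of two $B\le1/\epsilon$, each findAll$(k)$ is correct and touches at most $c(1+n_k/B)$ blocks with probability at least $1-1/(8N)$. Then its expected amortized update cost $T$ satisfies
\[
T\ \ge\ \frac1{640}\,\log\frac{\log(1/\epsilon)}{2\log(200c)}.
\]
\end{theorem}

The proof repeatedly deletes a few keys while many others grow. The freed space has to reach the growing keys through shared blocks. It can spread quickly only through blocks shared by many keys, and these are so scarce that their cells must soon be probed again. We show that this causes $\Omega(1)$ probes per update at each of about $\log\log(1/\epsilon)$ time scales.

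\subsection{The Update Sequence}

Let $d$ be the least power of two that is at least $100c$, and put $\Delta_i=d^{2^i}$. Let $\lambda$ be the largest integer with $\Delta_\lambda\le\epsilon^{-1/2}$. If $\lambda<0$ there is nothing to prove. Otherwise it suffices to show that $T\ge(\lambda+1)/640$. Put $s=\Delta_\lambda$, and let $m$ be the largest multiple of $s$ with $2ms\le N$. From now on a block has $s$ cells.

We start by inserting $s$ values under each of $m$ \emph{growing} keys and $m$ \emph{victim} keys. There follow $s$ rounds. Each round applies removeAll to the next $m/s$ victims and then inserts one value under every growing key. A value consists of its serial number under its key and $w'=w-\log(2s)$ random bits. There are never more than $N$ items, and there are at most $4ms$ updates.

Call an input \emph{good} if its updates cost at most $16msT$ in total and, at each round boundary, findAll on each present key would be correct and touch at most $3c$ blocks. These at most $2N$ queries are hypothetical and do not alter the execution. By Markov's inequality and a union bound, we can fix the structure's random bits so that at least half of the inputs are good.

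From now on the input is uniform among the good ones, and $H$ denotes entropy. This restriction loses at most one bit of entropy. So any fixed collection of $q$ values has entropy at least $qw'-1$, even conditioned on any fixed disjoint collection.

\subsection{Levels of Probes}

For $0\le i\le\lambda$, divide the rounds into $\Delta_i$ equal intervals, called the \emph{windows of level $i$}. These divisions are nested. The \emph{level} of a probe is the least $i$ for which it is the last probe to its cell in its level-$i$ window. We ignore probes for which there is no such $i$. Let $\pi_i$ be the number of probes of level $i$, and let $\pi_i(I)$ be the number made during a window $I$. Then
\begin{equation}\label{eq:total}
\sum_i\pi_i\le16msT.
\end{equation}

Let $J$ be a window of level $i$. For each key present when $J$ begins, its \emph{checkpoint} is the last round boundary of $J$, including both ends, at which it is present. The bipartite graph $G_J$ joins each such key to the blocks that findAll would touch at its checkpoint. A block is \emph{heavy} in $G_J$ if its degree exceeds $\Delta_i^2$, and is \emph{light} otherwise. A level-$i$ probe in $J$ is heavy if its block is heavy in $G_J$.

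The graph has at most $6cm$ edges, and the level-$i$ probes in $J$ go to distinct cells. The number of heavy probes over all levels is therefore at most
\begin{equation}\label{eq:heavy}
\sum_i\Delta_i\cdot\frac{6cm}{\Delta_i^2}\cdot s\ \le\ \frac{12c\,ms}{d}\ \le\ \frac{ms}{8}.
\end{equation}

\subsection{Separating the Deleted Keys}

Fix a window $I$ of level $j$. It has $t=s/\Delta_j$ rounds and runs from time $\tau_0$ to time $\tau_1$. For $i\le j$, let $J_i$ be the level-$i$ window containing $I$.

Form a directed graph on the keys present at $\tau_0$. For each $i\le j$, add an arc of length $4\cdot2^i$ from $k$ to $k'$ whenever findAll$(k)$ at time $\tau_0$ touches a block that is light and adjacent to $k'$ in $G_{J_i}$. Let $\delta(k)$ be the distance to $k$ from the set of $m/\Delta_j$ victims removed during $I$.

At most $3c\Delta_i^2\le\Delta_i^3$ arcs of length $4\cdot2^i$ leave any key. Give a walk of length $\ell$ the weight $d^{-\ell}$. The arcs leaving a key then have total weight at most $\sum_i1/\Delta_i\le1/2$, so the walks starting at a key have total weight at most $2$. For any radius $\rho\in\{0,\dots,2^j-1\}$, the number of keys with $\delta(k)\le\rho$ is consequently at most
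\[
2d^{\rho}m/\Delta_j\le2m/d\le m/2 .
\]
Call these keys \emph{inner}, and call the other keys present at $\tau_0$ \emph{outer}. Every outer key is still present at $\tau_1$. A block is inner if findAll on some inner key touches it at time $\tau_0$.

Consider a cell of an inner block that is probed during $I$. Its last probe in $I$ has some level $i\le j$. If its block is adjacent in $G_{J_i}$ to an outer key, put the cell in a set $Q$. Otherwise put it in a set $V_i$. The sets $Q,V_0,\dots,V_j$ are disjoint.

Suppose that this last probe is not heavy, and let $\delta_0$ be the least distance of a key whose findAll touches the block at $\tau_0$. The cell can be in $Q$ only if $\delta_0\le\rho<\delta_0+4\cdot2^i$. This holds for at most a fraction $4\cdot2^{i-j}$ of the radii. Hence, for each input, we can choose $\rho$ so that
\begin{equation}\label{eq:cut}
|Q|\ \le\ (\text{number of heavy probes in }I)+4\sum_{i\le j}2^{i-j}\pi_i(I).
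\end{equation}

\subsection{The Encoding Argument}

We next show that $Q$ must be large. Otherwise, one memory's worth of bits could describe both the old values of the inner keys and the new values of the outer keys.

\begin{lemma}\label{lem:encode}
If $\epsilon_0$ is small enough, then $\Ex|Q|\ge mt/3$.
\end{lemma}
\begin{proof}
Let $Y$ be the memory at time $\tau_1$, and let $W\le(1+\epsilon)Nw$ be its size in bits. For a set $X$ of cells, write $Y_X$ for their contents and $Y_{-X}$ for the contents of all other cells. Let $F$ be the values inserted after $\tau_1$. Let $\Pi$ specify the inner keys and the sets $Q,V_0,\dots,V_j$. Using one label per key and per cell, $\Pi$ takes $O(N\log(\lambda+3))=O(\epsilon Nw)$ bits. Write $H_*$ for entropy conditioned on $(F,\Pi)$.

The memory $Y$ determines the $2ms$ values present at $\tau_1$. Also $N-2ms<2s^2\le\epsilon N$ and $w-w'\le\epsilon w$. Therefore
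\[
H_*(Y)\ge W-\eta,\qquad\text{where }\eta=O(\epsilon Nw).
\]
Since $H_*(Y_{-V_i})\le W-w\Ex|V_i|$, it follows that
\begin{equation}\label{eq:uniform}
H_*(Y_{V_i}\mid Y_{-V_i})\ge w\Ex|V_i|-\eta .
\end{equation}

Let $A$ be the values of the outer keys at time $\tau_1$. For each $i\le j$, we can recover $A$ from $(Y_{-V_i},F,\Pi)$. To do so, simulate the updates from $\tau_1$ to the end of $J_i$, and run findAll for each outer key at its checkpoint, on a copy of the memory. The updates do not probe $V_i$, by the definition of level. The queries do not probe $V_i$, by the definition of $V_i$.

We claim that $A$ is nearly determined even when all of $V=V_0\cup\dots\cup V_j$ is withheld. The variables $A$, $Y_{-V}$, and $Y_{V_0},\dots,Y_{V_{i-1}}$ are all functions of $(Y_{-V_i},F,\Pi)$. So the chain rule and~\eqref{eq:uniform} give
\[
H_*(Y_V\mid Y_{-V},A)\ \ge\ \sum_{i\le j}H_*(Y_{V_i}\mid Y_{-V_i})\ \ge\ w\Ex|V|-(j+1)\eta .
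\]
Because $(Y,\Pi)$ determines $A$, we also have
\[
H_*(A\mid Y_{-V})+H_*(Y_V\mid Y_{-V},A)=H_*(Y_V\mid Y_{-V})\le w\Ex|V| .
\]
Thus $H_*(A\mid Y_{-V})\le(j+1)\eta$, as claimed.

Now let $A'$ be the values of the inner keys at time $\tau_0$. They are determined by the contents of the inner blocks at that time. A cell of an inner block that is outside $V\cup Q$ does not change during $I$. So, given $\Pi$, we can recover $A'$ from $Y_{-V}$ and the contents of $V\cup Q$ at time $\tau_0$. These amount to $W+w|Q|$ bits, and hence
\begin{equation}\label{eq:upper}
H_*(A,A')\le W+w\Ex|Q|+(j+1)\eta .
\end{equation}

On the other hand, consider the $2ms+mt$ values that are present at $\tau_0$ or inserted during $I$. All of them are determined by $(A,A',\Pi)$, except for the at most $mt/2$ values inserted under inner keys during $I$. Therefore
\begin{equation}\label{eq:lower}
H_*(A,A')\ge(2ms+mt/2)w'-1-H(\Pi)\ge W+mtw'/2-O(\epsilon Nw).
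\end{equation}
Combining~\eqref{eq:upper} and~\eqref{eq:lower} gives $\Ex|Q|\ge(1-\epsilon)mt/2-O((\lambda+1)\epsilon N)$. Finally, $\epsilon N\le3\epsilon ms\le3\sqrt\epsilon\,mt$ and $\lambda\le\log\log(1/\epsilon)$, so the bound is at least $mt/3$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:encode} and~\eqref{eq:cut} to every window of level $j$, and add the results. By~\eqref{eq:heavy},
\[
\frac{ms}{3}\le\frac{ms}{8}+4\sum_{i\le j}2^{i-j}\,\Ex\pi_i .
\]
Summing over $j=0,\dots,\lambda$ and using~\eqref{eq:total}, we get
\[
\frac{5}{24}(\lambda+1)ms\le8\sum_i\Ex\pi_i\le128\,msT,
\]
so $T\ge(\lambda+1)/640$.
\end{proof}

The multimaps in Theorem~\ref{thm:lower} satisfy $\Info(C)\le Nw+O(N)$. So the theorem applies, with $\epsilon$ scaled by a constant and with constant $c$, to any structure having the space and findAll bounds of Theorem~\ref{thm:main}(b). For $(\log w)/w\le\epsilon<w^{-1/2}$ we apply it with $\Theta(w^{-1/2})$ in place of $\epsilon$, which changes $\log\log(1/\epsilon)$ by $O(1)$. An update that touches $x$ cells touches at least $\lceil x/B\rceil$ blocks, and an insertion must touch some cell. Updates therefore cost $\Omega(1+\log\log(1/\epsilon)/B)$ I/Os at every block size $B$, matching Theorem~\ref{thm:main}(b).

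\section{Conclusion}

We have shown that an external-memory multimap can keep its optimal I/O bounds while wasting only $O(\log w)$ bits per item. For cache-oblivious multimaps, we have determined the update cost, up to a constant factor, for every redundancy from $\Theta(\log w)$ to $\Theta(w)$ bits per item.

Several questions remain. Ordinary dictionaries can waste $o(\log w)$ bits per item with constant update time~\cite{bfkkl}, and we do not know whether multimaps can do so when $B$ is known. Our constructions assume fixed capacities, fully random hashing, and $B\le N/w^5$. We have not implemented them, and their constants are large, so a practical version of the hub layout would also be of interest.

\end{document}
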